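# Local energy decay for the Benjamin–Ono equation from one test function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freire, Linares, Muñoz and Ponce proved that every $L^2$ solution of the Benjamin–Ono equation decays in $L^2(|x|<t^b)$, $0<b<2/3$, along a sequence of times and at a logarithmic rate. We prove this in half a page by testing the equation against one time-independent, compactly supported function. The proof uses only the boundedness of the $L^2$ norm, and it improves the logarithmic rate to a power. We also give short proofs of the other decay theorems of their paper.

## 1. Introduction

Consider the Benjamin–Ono equation
$$
u_t-\mathcal H u_{xx}+\tfrac12(u^2)_x=0,\qquad (x,t)\in\mathbb R^2. \tag{BO}
$$
The Hilbert transform $\mathcal H$ is the Fourier multiplier $-i\operatorname{sgn}\xi$, so it is an isometry of $L^2(\mathbb R)$.

By a *solution* we mean a real-valued $u\in C(\mathbb R;L^2(\mathbb R))$ that satisfies (BO) in the sense of distributions and has
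$$
M:=\sup_t\|u(t)\|_2<\infty .
$$
Every real $u_0\in L^2$ generates such a solution, with $M=\|u_0\|_2$ [IK].

Our subject is the main theorem of [FLMP], Theorem 1.1 there. We follow the numbering of the arXiv version.

**Theorem A** (Freire–Linares–Muñoz–Ponce). *Let $u$ be a solution and $0<b<2/3$. Then*
$$
\liminf_{t\to\infty}\int_{|x|<t^b}u^2(x,t)\,dx=0 .
$$
*Moreover, there are $C>0$ and an increasing sequence $t_n\to\infty$ such that*
$$
\int_{|x|<t_n^b}u^2(x,t_n)\,dx\le C(\log t_n)^{-(1-b)/b}.
$$

### Previous work

Muñoz and Ponce [MP1, MP2] derived local decay from the positivity of the nonlinear flux $u^2/2$ in the conservation law for $\int u$. They needed a hypothesis on the $L^1$ norm of the solution. Méndez, Muñoz, Poblete and Pozo [MMPP] removed that hypothesis for the Zakharov–Kuznetsov and KdV equations by cutting off at a second, larger length scale. The paper [FLMP] adapts this method to (BO). See [LP] for analogous results on the intermediate long wave equation.

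The simplest earlier proof of Theorem A that we know is the one in [FLMP]. It differentiates a functional of the form
$$
\frac1{t^{1-b}\log^2t}\int u(x,t)\,\psi\Big(\frac{x}{\mu(t)}\Big)\,\phi\Big(\frac{x}{\mu(t)^q}\Big)\,dx,
\qquad \mu(t)=\frac{t^b}{\log t},\quad q>1 .
$$
This produces a main term and five error terms. One error is partly absorbed into the main term. What remains is shown to be integrable in time under constraints linking $b$ and $q$. Decay is then deduced from the divergence of $\int^\infty dt/(t\log t)$.

Complete integrability has recently given limits along all times.

- Gassot, Gérard and Miller [GGM] proved soliton resolution for sufficiently regular and decaying data.
- Badreddine, Killip and Vişan [BKV] determined the limit of any $L^2$ solution on windows of fixed size moving at constant speed.
- A preprint of Pan and Tian [PT] treats rougher data, with global resolution under a spatial weight and local asymptotics in velocity cones.

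These works give finer qualitative information than we do. They rest on Gérard's explicit formula and the spectral theory of the Lax operator, and are much less elementary.

### What is new

We deduce Theorem A from the following finite-time inequality.

**Theorem 1.** *There is an absolute constant $c$ such that, for every solution $u$, all $x_0\in\mathbb R$ and $R>0$, and every time interval $I$ of length $T>0$,*
$$
\frac1T\int_I\int_{|x-x_0|\le R}u^2\,dx\,dt\ \le\ (M^2+16M)\,\frac{R}{T^{2/3}}+\frac{cM}{R^{1/2}}. \tag{1}
$$

**Corollary 2.** *Let $0<b<2/3$ and $\delta=\min\{\frac23-b,\frac29\}$. There is $C_M$, depending only on $M$, such that*
$$
\frac1T\int_T^{2T}\int_{|x|<t^b}u^2\,dx\,dt\le C_M\,T^{-\delta}\qquad\text{for all }T\ge1. \tag{2}
$$
*In particular Theorem A holds, and its logarithmic rate can be replaced by $t_n^{-\delta}$.*

Thus the rate is a power, the constant is uniform on bounded sets of $L^2$, and a good time occurs in every interval $[T,2T]$. To our knowledge (1) and (2) are new.

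We keep the positive flux of [MP1, MP2] and the two length scales of [MMPP]. The simplification is to freeze the weight on a time interval and to take it to be the difference of two dilates of one function. No weight is differentiated in time. The logarithms, the exponent $q$, the absorption step and the integrability checks all disappear. Freezing a weight at a scale tied to the length of the time interval is familiar from Morawetz estimates; see for example [DM].

Section 2 is the entire proof of Theorem A, and it uses no result from the literature. Sections 3 and 4 are supplements.

## 2. The proof

For real $\varphi\in C_c^\infty(\mathbb R)$, equation (BO) says that
$$
\frac{d}{dt}\int u\varphi\,dx=\int(\mathcal Hu)\,\varphi''\,dx+\frac12\int u^2\varphi'\,dx. \tag{3}
$$
The right side is continuous in $t$, so (3) holds in the classical sense.

**Proof of Theorem 1.** Translate so that $x_0=0$, and put $L=T^{2/3}$. The left side of (1) is at most $M^2$, so we may assume $R<L$.

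Fix a smooth $\chi$ with $\mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-2,2]}$, and set
$$
\varphi(x)=\int_{x/L}^{x/R}\chi(s)\,ds .
$$
Then $|\varphi|\le2$, and $\varphi(x)=0$ for $|x|\ge2L$. Also $\varphi'(x)=R^{-1}\chi(x/R)-L^{-1}\chi(x/L)$. Hence
$$
\varphi'\ge\frac1R\mathbf 1_{[-R,R]}-\frac1L,\qquad
\|\varphi\|_2\le4L^{1/2},\qquad
\|\varphi''\|_2\le2\|\chi'\|_2R^{-3/2}.
$$
Integrate (3) over $I$ and apply the Cauchy–Schwarz inequality:
$$
\begin{aligned}
\frac1R\int_I\int_{|x|\le R}u^2\,dx\,dt-\frac{TM^2}{L}
&\le\int_I\int u^2\varphi'\,dx\,dt\\
&\le4M\|\varphi\|_2+2TM\|\varphi''\|_2\\
&\le16ML^{1/2}+4\|\chi'\|_2\,TMR^{-3/2}.
\end{aligned}
$$
Multiply by $R/T$. Since $1/L=L^{1/2}/T=T^{-2/3}$, this is (1) with $c=4\|\chi'\|_2$. ∎

**Proof of Corollary 2 and Theorem A.** Apply (1) with $x_0=0$, $I=[T,2T]$ and
$$
R=2T^{\max\{b,\,4/9\}}=2T^{2/3-\delta}. \tag{4}
$$
We have $t^b\le R$ on $I$, $RT^{-2/3}=2T^{-\delta}$, and $R^{-1/2}\le T^{-2/9}\le T^{-\delta}$. This proves (2).

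Taking $T=3^n$, $n\ge1$, in (2), we find $t_n\in[3^n,2\cdot3^n]$ with
$$
\int_{|x|<t_n^b}u^2(x,t_n)\,dx\le C_M3^{-n\delta}\le 2C_M\,t_n^{-\delta}.
$$
The $t_n$ increase to infinity, and $t^{-\delta}\le C_b(\log t)^{-(1-b)/b}$ for $t\ge3$. Both assertions of Theorem A follow. ∎

## 3. Moving centres and the exponent 2/3

Corollary 1.2 of [FLMP] states that the lower limit is still zero on the balls $|x-t^m|<t^b$, provided $0\le m<1-\frac32b$. It follows from (1) with no new test function. We obtain the range $m<1-\frac b2$, a threshold that also appears in the computations of [FLMP].

**Corollary 3.** *Let $0<b<2/3$ and $0\le m<1-b/2$. For $T\ge1$,*
$$
\frac1T\int_T^{2T}\int_{|x-t^m|<t^b}u^2\,dx\,dt\le C_M\big(T^{b-2/3}+T^{(b+2m-2)/3}+T^{-b/2}\big),
$$
*and all three exponents are negative.*

*Proof.* Divide $[T,2T]$ into $N=\lceil T^{m-b}\rceil$ equal intervals. On each of them $t^m$ varies by at most $T^{m-1}\cdot T/N\le T^b$. So during each interval the moving ball stays inside a fixed ball of radius $3T^b$.

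By (1), the average over each interval is at most $C_M\big(T^b(N/T)^{2/3}+T^{-b/2}\big)$. Finally, $N^{2/3}\le1+T^{2(m-b)/3}$. ∎

**The exponent $2/3$ in (1) cannot be increased.** Fix a real $f\in C_c^\infty(-1,1)$ with $\|f\|_2=1$. For $R\ge1$, let $u$ be the solution with data $u_0=R^{-1/2}f(\cdot/R)$, so that $M=1$. Taking $\varphi=u_0$ in (3) gives
$$
\Big|\frac d{dt}\int u\,u_0\,dx\Big|\le AR^{-3/2},\qquad A=\|f''\|_2+\tfrac12\|f'\|_\infty .
$$
Hence $\int u\,u_0\,dx\ge\frac12$ for $0\le t\le T:=R^{3/2}/(2A)$. By Cauchy–Schwarz, $\int_{|x|\le R}u^2\,dx\ge\frac14$ throughout $[0,T]$. With any exponent larger than $2/3$, the right side of (1) would tend to zero as $R\to\infty$, a contradiction.

This concerns bounds that are uniform in the data. It does not rule out decay of a fixed solution on larger regions.

## 4. The other decay theorems of [FLMP]

Frozen weights also give the three remaining theorems of [FLMP], which concern more regular solutions. Let $D=\mathcal H\partial_x$, the multiplier $|\xi|$. In this section only, we use the following standard facts.

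- For real $u_0\in H^{1/2}$, the global solution is, on every compact time interval $I$, a limit in $C(I;H^{1/2})$ of solutions in $C(I;H^\infty)$ [IK].
- For $s=\frac12$ and $s=1$, the conservation laws bound $\sup_t\|u(t)\|_{H^s}$ in terms of $\|u_0\|_{H^s}$ [ABFS].
- The Sobolev embeddings $H^{1/2}\subset L^3\cap L^4$ and $H^1\subset L^\infty$ hold.

**Theorem 4.** *Let $u$ be the global solution with real data $u_0\in H^{1/2}$.*

*(a) With $b,\delta$ as in Corollary 2, there is $C=C(\|u_0\|_{H^{1/2}})$ such that*
$$
\frac1T\int_T^{2T}\int_{|x|<t^b}\big(u^2+|D^{1/2}u|^2\big)\,dx\,dt\le CT^{-\delta/2}\qquad(T\ge1).
$$

*(b) If $\rho(t)/t\to\infty$, then $\int_{|x|\ge\rho(t)}u^2(x,t)\,dx\to0$ as $t\to\infty$.*

*(c) If $u_0\in H^1$ and $C_0>\frac23\sup_t\|u(t)\|_\infty$, then $\int_{x\ge C_0t}u^2(x,t)\,dx\to0$ as $t\to\infty$.*

Part (a) implies Theorem 1.4 of [FLMP] and adds a rate. Part (b), with $\rho(t)=C_1t\log^{1+\eta}t$, implies their Theorem 1.7. Part (c) implies their Theorem 1.5, since $C_0$ can be chosen to depend only on $\|u_0\|_{H^1}$.

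We use the classical Kato-type identity for the localized mass; compare [KM, FLMP]. One symbol inequality, in the spirit of the appendix of [FLMP], replaces the commutator estimates.

**Lemma 5.** *Let $u$ be as in Theorem 4, and let $g$ be a real function with $g'\in C_c^\infty$. For $R>0$ and $v\in\mathbb R$ put $w(x,t)=g((x-vt)/R)$. On any interval $I=[t_0,t_0+T]$,*
$$
\Big[\int u^2w\,dx\Big]_{t_0}^{t_0+T}+\int_I\int\Big(2|D^{1/2}u|^2+vu^2-\frac23u^3\Big)w_x\,dx\,dt\le\frac{C_g}{R^2}\int_I\|u(t)\|_2^2\,dt. \tag{5}
$$

*Proof.* Every term is continuous on $C(I;H^{1/2})$, so we may assume $u\in C(I;H^\infty)$. Write $\hat u(\xi)=\int e^{-ix\xi}u\,dx$. For a symbol $a(\xi,\eta)$ of polynomial growth, define the absolutely convergent integral
$$
Q_a(x)=\frac1{4\pi^2}\iint a(\xi,\eta)\,e^{ix(\xi-\eta)}\,\hat u(\xi)\overline{\hat u(\eta)}\,d\xi\,d\eta .
$$
It vanishes as $|x|\to\infty$ by the Riemann–Lebesgue lemma. Since $u$ is real,
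$$
2u\,Du_x=\partial_xQ_p,\qquad 2|D^{1/2}u|^2=Q_q,
\qquad\text{where}\quad p=\frac{\xi|\xi|-\eta|\eta|}{\xi-\eta},\quad q=2|\xi\eta|^{1/2}.
$$
By (BO), $(u^2)_t=\partial_x(Q_p-\frac23u^3)$. Also $w_t=-vw_x$. An integration by parts therefore shows that the left side of (5) equals $\int_I\int Q_{q-p}\,w_x\,dx\,dt$.

We claim that $|p-q|\le|\xi-\eta|$.

- If $\xi\eta\ge0$, then $p-q=(|\xi|^{1/2}-|\eta|^{1/2})^2\le|\xi-\eta|$.
- If $\xi\eta<0$, then $p$ and $q$ both lie between $0$ and $|\xi|+|\eta|=|\xi-\eta|$.

Young's convolution inequality and Plancherel's theorem now give
$$
\Big|\int Q_{q-p}\,w_x\,dx\Big|
\le\frac1{4\pi^2}\iint|\widehat{w_{xx}}(\eta-\xi)|\,|\hat u(\xi)|\,|\hat u(\eta)|\,d\xi\,d\eta
\le\frac{\|\widehat{g''}\|_1}{2\pi R^2}\,\|u\|_2^2 .
$$
Integrating over $I$ proves (5). ∎

**Proof of Theorem 4.** Constants $C$ may depend on $\|u_0\|_{H^{1/2}}$.

(a) In (5) take $g(x)=\int_0^x\chi$, $v=0$, $I=[T,2T]$, and $R$ as in (4). Multiplying by $R/T$ gives
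$$
\frac2T\int_I\int_{|x|\le R}|D^{1/2}u|^2\,dx\,dt\le C\Big(\frac RT+\frac1R\Big)+\frac1T\int_I\int_{|x|\le2R}|u|^3\,dx\,dt .
$$
The first term on the right is $O(T^{-1/3})$. By Cauchy–Schwarz and (1), the second is at most
$$
\sup_t\|u(t)\|_4^2\,\Big(\frac1T\int_I\int_{|x|\le2R}u^2\,dx\,dt\Big)^{1/2}\le CT^{-\delta/2}.
$$
Together with (2), this proves (a).

For (b) and (c), take $I=[0,T]$. Fix a smooth nondecreasing $h$ with $h=0$ on $(-\infty,1]$ and $h=1$ on $[2,\infty)$.

(b) Take $g(x)=h(|x|)$, $v=0$ and $R=\rho(T)/2$. Since $|w_x|\le C/R$, inequality (5) gives
$$
\int_{|x|\ge\rho(T)}u^2(x,T)\,dx\le\int_{|x|\ge R}u_0^2\,dx+C\Big(\frac TR+\frac T{R^2}\Big).
$$
The right side tends to zero as $T\to\infty$.

(c) Take $g=h$, $v=\frac23\sup_t\|u(t)\|_\infty$ and $R=(C_0-v)T/2$. The double integral in (5) is then nonnegative, so
$$
\int_{x\ge C_0T}u^2(x,T)\,dx\le\int_{x\ge R}u_0^2\,dx+\frac{CT}{R^2}.
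$$
Again the right side tends to zero as $T\to\infty$. ∎

## References

[ABFS] L. Abdelouhab, J. L. Bona, M. Felland, J.-C. Saut, *Nonlocal models for nonlinear, dispersive waves*, Phys. D 40 (1989), 360–392.

[BKV] R. Badreddine, R. Killip, M. Vişan, *Asymptotic stability of Benjamin–Ono multisolitons in $L^2(\mathbb R)$*, arXiv:2606.12951.

[DM] B. Dodson, J. Murphy, *A new proof of scattering below the ground state for the 3D radial focusing cubic NLS*, Proc. Amer. Math. Soc. 145 (2017), 4859–4867.

[FLMP] R. Freire, F. Linares, C. Muñoz, G. Ponce, *On local energy decay for solutions of the Benjamin–Ono equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 41 (2024), 725–747; arXiv:2204.12669.

[GGM] L. Gassot, P. Gérard, P. D. Miller, *A proof of the soliton resolution conjecture for the Benjamin–Ono equation*, arXiv:2601.10488.

[IK] A. D. Ionescu, C. E. Kenig, *Global well-posedness of the Benjamin–Ono equation in low-regularity spaces*, J. Amer. Math. Soc. 20 (2007), 753–798.

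[KM] C. E. Kenig, Y. Martel, *Asymptotic stability of solitons for the Benjamin–Ono equation*, Rev. Mat. Iberoam. 25 (2009), 909–970.

[LP] F. Linares, G. Ponce, *On decay and asymptotic properties of solutions to the Intermediate Long Wave equation*, arXiv:2406.19111.

[MMPP] A. J. Méndez, C. Muñoz, F. Poblete, J. C. Pozo, *On local energy decay for large solutions of the Zakharov–Kuznetsov equation*, arXiv:2007.04918.

[MP1] C. Muñoz, G. Ponce, *Breathers and the dynamics of solutions to the KdV type equations*, arXiv:1803.05475.

[MP2] C. Muñoz, G. Ponce, *On the asymptotic behavior of solutions to the Benjamin–Ono equation*, Proc. Amer. Math. Soc. 147 (2019), 5303–5312.

[PT] H.-Y. Pan, S.-F. Tian, *Soliton resolution conjecture for the Benjamin–Ono equation in the sharp well-posedness space*, arXiv:2605.25327.
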